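\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\erf}{\mathop{\mathrm{erf}}}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}

\begin{frontmatter}
\title{The minority game: exact results on anti-correlated strategies
and random timing of adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two effects seen in simulations of the minority game are treated
rigorously. For fully anti-correlated strategies the batch game is shown
to have a Lyapunov function, which forces oscillations of period two.
Its volatility depends on the start even deep in the region hitherto
regarded as ergodic. For agents who adapt at independent random times,
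crowding is removed for all starts if and only if the waiting-time
density has a positive sine transform. This requires a relative spread
of waiting times above $(\pi^2/8-1)^{1/2}\approx0.483$, and the constant
is sharp.
\end{abstract}
\end{frontmatter}

Disordered systems whose dynamics lacks detailed balance need not come
to rest. Their constituents may lock into collective oscillations, and
whether they do so can depend on when each of them moves as well as on
how they interact. Such effects are largely invisible to the persistent
order parameters on which the mean-field theory of stationary states is
built. The minority game \cite{CZ}, a simple model of speculators in a
market, displays them clearly. In this paper we determine when two kinds
of oscillation occur in it.

In the game $N$ agents repeatedly buy or sell, each hoping to be on the
less popular side. At every round all are shown the same item of
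information, one of $D=dN$ possibilities. Each agent owns two fixed
random strategies, which turn the information into a bid. Points are
awarded to the strategies for predicting the minority, and an agent
adapts by switching to whichever has more. Following \cite{Cav} we draw
the information at random. The main observable is the volatility
$\sigma^2$, the mean square of the total bid divided by $N$, which is
unity for random bidding. At small $d$ it can be of order $1/d$
\cite{SMR,HC}, an effect known as crowding \cite{JHH}.

Sherrington and Galla \cite{SG} examined the influence of correlations
between an agent's two strategies, whose statics had been studied in
\cite{CMZ}, and of the timing of adaptation. They found an
ergodic-nonergodic transition even for fully anti-correlated strategies.
Their fuller account \cite{GS} places it at $d=1$. It reports for the
batch game that the choices alternate perfectly at all $d$, and that the
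start does not affect the stationary volatility when $d>1$. They also
observed \cite{SG} that oscillations disappear if the agents' updating
times are randomized with enough spread. Later studies of desynchronized
games \cite{GMZ,MCS} confirm the importance of timing, but we know of no
criterion for what spread is enough. In other adaptive games, conditions
for convergence with Erlang revision times are given in \cite{KMA}, and
the dependence of stability on more than the mean lag is studied in
\cite{Om}.

Here we prove the alternation, and show that the reported independence
of the start fails at large $d$. We then give a necessary and sufficient
condition for random timing to remove crowding, valid for every degree
of correlation, and find the spread that it requires. All results are
derived from the microscopic rules, with no assumption of stationarity
or ergodicity.

The strategies $\vv R_{i1},\vv R_{i2}\in\{\pm1\}^D$ of agent $i$ have
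unbiased entries with $P(R_{i1}^\mu=R_{i2}^\mu)=\rho<1$, independently
for different $(i,\mu)$. With $s_i=\pm1$ denoting the strategy in use,
we put
\be
\vv x_i=\frac{\vv R_{i1}-\vv R_{i2}}{2\sqrt{1-\rho}},\qquad
\vv h=\frac1N\sum_i\frac{\vv R_{i1}+\vv R_{i2}}{2\sqrt{1-\rho}},\qquad
\vv a=\vv h+\frac1N\sum_i\vv x_is_i .
\ee
The $x_i^\mu$ are independent, symmetric, bounded and of unit variance.
The total bid on information $\mu$ is $N\sqrt{1-\rho}\,a^\mu$, so that
$\sigma^2=(1-\rho)|\vv a|^2/d$. In the batch game, with the
normalisation of \cite{SG}, the point differences obey
\be\label{batch}
p_i(t+1)=p_i(t)-\vv x_i\cdot\vv a(t),\qquad s_i(t)=\sgn p_i(t),
\ee
where we take $\sgn0=1$. The start $\vv p(0)=0$ is called
{\em tabula rasa}.

Let $J_{ij}=\vv x_i\cdot\vv x_j/N$. For $d\ne1$ the $\min(N,D)$ largest
eigenvalues of $J$ lie within any fixed distance of the interval
$[(1-\sqrt d)^2,(1+\sqrt d)^2]$, except with probability exponentially
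small in $N$ \cite{FS}. Since $\sigma^2\le N$, exceptions of this kind
do not affect averages and we discard them. We write $\Av$ for the
average over all randomness, and $c,c'$ for positive constants,
independent of $N$, $d$ and time, which may change from line to line.

Consider first the fully anti-correlated batch game, $\rho=0$, in which
$\vv p(t+1)=\vv p(t)-J\vv s(t)$. Let $J^+$ be the pseudo-inverse of $J$.
The following holds for every $N$ and every choice of strategies.

(A) {\em Let $\vv p(0)$ lie in the range of $J$, as it does for tabula
rasa, and for every start if $J$ is non-singular. Then
\be
L(\vv p)=\sum_i|p_i|-\vv p\cdot J^+\vv p
\ee
never decreases. After finitely many steps $s_i(t+1)=-s_i(t)$ unless
$p_i(t+1)=0$. The exception for ties can be dropped if $J$ is
non-singular, and also, for any $J$, for almost every $\vv p(0)$ in its
range. The motion then has period two and}
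\[
C(\tau)\equiv\lim_{t\to\infty}N^{-1}\sum_is_i(t+\tau)s_i(t)=(-1)^\tau .
\]

To see this let $\vv p'=\vv p-J\vv s$, which is again in the range. Then
$\vv p'\cdot J^+\vv p'=\vv p\cdot J^+\vv p-(\vv p+\vv p')\cdot\vv s$,
and hence
\be\label{dL}
L(\vv p')-L(\vv p)=\vv p'\cdot(\vv s'+\vv s)
=2\sum_{i:\,s_i'=s_i}|p_i'|\ \ge0 .
\ee
Since $L\le\sqrt N|\vv p|-|\vv p|^2/\|J\|$ the orbit is bounded. It lies
in $\vv p(0)+N^{-1}\mathbb Z^N$, so it ends in a cycle, on which
(\ref{dL}) must vanish. On this cycle $s_i(t)+s_i(t+1)$ is non-zero only
at a tie, where it equals $2$. The sum of the vectors
$\vv s(t)+\vv s(t+1)$ over a period is annihilated by $J$, so for
non-singular $J$ they all vanish. Finally, no tie ever occurs if no
$Np_i(0)$ is an integer. This is true almost everywhere in the range,
because $J_{ii}=d>0$. The argument is akin to that of Goles and Olivos
\cite{GO} for threshold networks, which however have no accumulating
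points.

The cycles $\pm\vv s$ satisfy $0\le s_ip_i\le s_i(J\vv s)_i$. Conversely
every $\vv s$ with all $s_i(J\vv s)_i>0$ gives such a cycle for an open
set of points. These are the stable states of a Hopfield network which
stores the $D$ patterns $(x_1^\mu,\dots,x_N^\mu)$ and retains its
self-couplings. For $d>1$ every start locks into a cycle $\pm\vv s$. For
$d<1$ the component of $\vv p$ in the kernel of $J$ is conserved, and
locking is impossible if its length exceeds $\|J\|\sqrt N$. There is
thus a real change at $d=1$. However, the start still selects among
cycles of different volatility.

(B) {\em Fix a real $\kappa$ and let all agents have the same bias
$p_i(0)=d+\kappa\sqrt d$. For all sufficiently large $d$,
\be\label{bias}
\limsup_{N\to\infty}\ \sup_{t\ge1}\left|\Av\sigma^2(t)-1+
\sqrt{\frac8{\pi d}}\,e^{-\kappa^2/2}\erf\frac\kappa{\sqrt2}\right|
\le c\,d^{-5/8},
\ee
with $c$ depending only on $\kappa$.}

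The long-time volatility is therefore below the random value for
$\kappa>0$ and above it for $\kappa<0$, in whichever order the limits in
$t$ and $N$ are taken. These biases are independent of $N$ and of the
strategies, and are comparable with a single step of (\ref{batch}).

For the derivation put $H=J-d\,\mathbb I$, so that $\|H\|\le3\sqrt d$
and $\sigma^2=1+\vv s\cdot H\vv s/D$. We take $d>\max(100,\kappa^2)$ and
let $\vv p,\vv s$ refer to $t=1$; thus $p_i=\kappa\sqrt d-\sum_jH_{ij}$.
We first show that little changes after this step. Define
\[
\vv n=-\frac12\sum_{u=1}^{t-1}[\vv s(u)+\vv s(u+1)]\in\mathbb Z^N,
\qquad \tilde{\vv s}=(-1)^{t-1}\vv s(t).
\]
Then $\tilde s_i=(-1)^{n_i}s_i$. The midpoint
$\vv z(t)=[\vv p(t)+\vv p(t+1)]/2$ equals $\vv p-J\vv s/2+J\vv n$, and
$L(\vv p(t))=\frac14\tilde{\vv s}\cdot J\tilde{\vv s}-\vv z\cdot
J^{-1}\vv z$. Write $\vv n=(\vv s-\tilde{\vv s})/2+\vv w$, where the
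$w_i$ are even integers, and let $\mathcal F$ be the set of agents with
$n_i$ odd. Substitution gives
\begin{align*}
0\le L(\vv p(t))-L(\vv p)={}&\vv w\cdot(H\tilde{\vv s}-2\vv p)
-\vv w\cdot H\vv w\\
&-d\sum_in_i(n_i-s_i)-2\sum_{i\in\mathcal F}|p_i| .
\end{align*}
For either parity of $n_i$ one has
$n_i(n_i-s_i)\ge w_i^2-|w_i|\ge w_i^2/2$. Maximizing over $|\vv w|$ we
obtain, for all $t$,
\[
2\sum_{i\in\mathcal F}|p_i|\le
\frac{(\|H\|\sqrt N+2|\vv p|)^2}{2d-4\|H\|}\le cN .
\]
So at most $cNd^{-1/4}$ members of $\mathcal F$ have $|p_i|>d^{1/4}$.
Each $p_i$ is asymptotically Gaussian with variance $d$, so the mean
number of agents with $|p_i|\le d^{1/4}$ is also at most $cNd^{-1/4}$.
Since $|\sigma^2(t)-\sigma^2(1)|\le4\|H\|\sqrt{N|\mathcal F|}/D$, it
follows that $\Av\sup_t|\sigma^2(t)-\sigma^2(1)|\le cd^{-5/8}$ for large
$N$.

It remains to find $\Av\sigma^2(1)=1+(N-1)\Av[H_{12}s_1s_2]/d$, a
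first-step quantity of the kind computed in \cite{HC}. Condition on
$\vv x_1,\vv x_2$; we may suppose $|H_{12}|\le d/2$. The sums
$\sum_{j\ge3}H_{1j}$ and $\sum_{j\ge3}H_{2j}$ have variance $d(1-2/N)$
and covariance $H_{12}(1-2/N)$. Together they consist of $O(N^2)$
independent terms of size $O(1/N)$. By the two-dimensional Berry--Esseen
theorem the probability of any quadrant is Gaussian up to $O(1/N)$.
Expanding in $H_{12}$, with $m=\erf(\kappa/\sqrt2)$ and
$G=\sqrt{2/(\pi d)}\,e^{-\kappa^2/2}$,
\[
\Av[s_1s_2|\vv x_1,\vv x_2]=m^2+(G^2-2mG)H_{12}+O(H_{12}^2+N^{-1}).
\]
As $\Av H_{12}=0$, $\Av H_{12}^2=d/N$ and $\Av|H_{12}|^3=O(N^{-3/2})$,
we find $\Av\sigma^2(1)\to1-2mG+G^2$. This proves (\ref{bias}).

We now turn to random timing, for general $\rho$. Agents adapt on average
once in $M$ rounds. As in \cite{SG} we consider infrequent adaptation,
and take $M\ge N$. Round $\ell$ is played at time $t=\ell/M$ with a
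random $\mu$, and changes the points by
\be\label{online}
\Delta p_i=-(D/M)\,x_i^\mu a^\mu .
\ee
Agent $i$ resets $s_i$ to $b_i=\sgn p_i$ only when a personal clock
rings. The clocks are independent stationary renewal processes, whose
waiting times have an arbitrary density $\psi$ of unit mean. We define
\be
k(t)=\int_t^\infty\!\psi(u)\,du,\qquad
S(\nu)=\int_0^\infty\!\psi(t)\sin\nu t\,dt .
\ee
The Laplace transform of $k$ is $\hat k(z)=[1-\hat\psi(z)]/z$. Thus
$\re\hat k(i\nu)=S(\nu)/\nu$ and $0<|\hat k(i\nu)|\le2/|\nu|$.

A start consists of points $p_i(0)$, which may depend on the strategies
but not on the clocks, and choices $s_i(0)$, which may also depend on
the past of the clocks. We require only that
$P_0=N^{-1}\sum_i\Av|p_i(0)|$ be bounded. Let $\langle\cdot\rangle$
denote $\Av$ combined with an average over the rounds up to time $T$,
quantities being evaluated just before each round. Since the game at
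small $d$ remembers its start, we measure crowding by the largest
possible coefficient of $1/d$,
\be
V=\sup_{\rm starts}\ \limsup_{T\to\infty}\ \limsup_{d\to0}\
\limsup_{N\to\infty}\ d\,\langle\sigma^2\rangle .
\ee

(C) {\em $V=0$ if and only if $S(\nu)>0$ for all $\nu>0$. More
precisely,
\be\label{bounds}
\frac{(1-\rho)^2}2\sup_{\nu>0:\,S(\nu)=0}|\hat k(i\nu)|^2\ \le\ V\ \le\
(1-\rho)\inf_{\lambda\ge0}B(\lambda),
\ee
where $B(\lambda)=\sup_\nu[\,|\hat k(i\nu)|^2-\lambda\re\hat k(i\nu)]$
and an empty supremum is zero. The upper bound also holds if
$T\to\infty$ is taken at fixed $d$, either before or after
$N\to\infty$.}

The criterion follows from (\ref{bounds}). Indeed, if $S>0$ then
$\re\hat k(i\nu)$ has a positive minimum on every bounded interval,
while $\hat k(i\nu)\to0$ at infinity, so $B(\lambda)\to0$ as
$\lambda\to\infty$. Otherwise $S$, which is positive at small $\nu$, has
a zero. Under a non-degeneracy condition the crowd is then permanent at
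fixed $d$.

(D) {\em Let $\psi$ have a finite exponential moment. Suppose that among
the positive zeros of $S$ exactly one, $\nu_*$, minimizes
$\nu/|\hat k(i\nu)|$, and that $S'(\nu_*)\ne0$. Let $M/N\to\infty$. Then
there are starts with $s_i(0)=\sgn p_i(0)$ such that, for every
sufficiently small fixed $d$,}
\be\label{permanent}
\liminf_{T\to\infty}\ \liminf_{N\to\infty}\ \langle\sigma^2\rangle
\ge c'/d .
\ee

The mechanism is that the actual bid is a delayed copy, with kernel $k$,
of the bid which the agents currently prefer. The sign of $S(\nu)$
decides whether this delay damps or drives a motion of frequency $\nu$.
The use of such a condition to prove stability goes back to Popov
\cite{Pop}; see also \cite{NS}. We must justify the delay law for the
disordered stochastic game, and control the discontinuity of the
decision rule.

Take $d\le1/9$. Apart from exponentially unlikely strategies we have
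$|\vv h|^2\le cd$ and, for all numbers $u_i$ and vectors $\vv w$,
\be\label{norm}
\Big|\frac1N\sum_i\vv x_iu_i\Big|^2\le\frac\Lambda N\sum_iu_i^2,\qquad
\frac1N\sum_i(\vv x_i\cdot\vv w)^2\le\Lambda|\vv w|^2,
\ee
with $\Lambda=1+3\sqrt d\le2$. Define
\[
\vv b(t)=\frac1N\sum_i\vv x_ib_i(t),\qquad
\bar{\vv a}(t)=\int_0^tk(t-u)\,\vv b(u)\,du,
\]
and let $\vv a_0(t)$ be the part of $N^{-1}\sum_i\vv x_is_i$ due to
agents whose clocks have not rung in $(0,t]$. By (\ref{norm}) all these
vectors are bounded, and $\Av|\vv a_0(t)|^2\le2\int_t^\infty k$. The
delay law states that the error $\vv e=\vv a-\vv a_0-\bar{\vv a}$
satisfies
\be\label{delay}
\limsup_{N\to\infty}\,\sup_{t\ge0}\Av|\vv e(t)|\le\eta,\qquad
\lim_{N\to\infty}\,\sup_{t\le T}P(|\vv e(t)|>\eta)=0
\ee
for all starts and all $T$. Here and below $\eta$ denotes a function of
$d$, independent of $T$, which vanishes as $d\to0$.

To prove it, fix the strategies and $\vv p(0)$. Let $\tau_i$ be the time
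since clock $i$ last rang. It has density $k$, and the clock rings at
rate $r(\tau_i)$, where $r=\psi/k$. Call a ring regular if this rate is
at most $r_0=d^{-1/4}$. The rate of regular rings,
$r_i=r(\tau_i)1[r(\tau_i)\le r_0]$, has mean $1-\theta(r_0)$, where
$\theta(r')=\int\psi\,1[r>r']\to0$ as $r'\to\infty$. The latest ring in
$(0,t]$ is irregular with probability at most $\theta(r_0)$,
independently for each agent. By (\ref{norm}) such agents contribute at
most $c\sqrt{\theta(r_0)+d}$ to $\vv a(t)$, with probability tending to
one uniformly in $t$.

For the others fix $t$, and for $v\le t$ put
$q_i(v)=k(\tau_i+t-v)/k(\tau_i)$ if the latest ring of clock $i$ up to
$v$ was regular and after time $0$. Put $q_i(v)=0$ otherwise. The
remaining contribution to $\vv a(t)$ is the value at $v=t$ of
$N^{-1}\sum_i\vv x_is_i(v)q_i(v)$. Between rings
$dq_i/dv=r(\tau_i)q_i$, which compensates the mean loss through ringing.
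A regular ring creates a new term $b_i(v)k(t-v)$. Hence
\be\label{mart}
\frac1N\sum_i\vv x_is_i(v)q_i(v)=
\int_0^vk(t-u)\frac1N\sum_i\vv x_ib_i(u)r_i(u)\,du+\vv m(v),
\ee
where $\vv m$ is a martingale and $|\vv m|\le cr_0$.

The sum of the squared jumps of $\vv m$ is at most
$cd\,N^{-1}\sum_iX_i$, where $X_i$ is the sum of $k(t-v)^2+q_i(v^-)^2$
over the rings of clock $i$ in $(0,t]$. The first term has total mean at
most $\int k^2\le1$. A waiting time beginning at $u$ contributes to the
second a mean of at most $k(t-u)^2\int_0^{t-u}\psi/k^2\le k(t-u)$. Thus
$\Av X_i\le2$ and $\Av|\vv m(t)|^2\le cd$ for all $t$. The $X_i$ are
independent, and have bounded variance for $t\le T$. Moreover
$|\vv m(t)|^2$ differs from the sum of squared jumps by
$2\int\vv m(v^-)\cdot d\vv m(v)$. Using (\ref{norm}) for rates below
$r'$, and $|\vv x_i|^2\le cD$ for the rest, the variance of this
integral is at most $cr_0^2T[r'/N+d\,\theta(r')]$ for every $r'$. It
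therefore vanishes as $N\to\infty$. So $|\vv m(t)|^2\le cd$ with
probability tending to one, uniformly for $t\le T$.

In the integral in (\ref{mart}) the $b_i$ depend on the clocks. However,
$p_i(u)=p_i(0)+\vv x_i\cdot\vv y$ for some $\vv y\in\mathbb R^D$, and
$N$ half-spaces in $\mathbb R^D$ produce at most $(e/d)^D$ sign
patterns. For a fixed pattern and a unit vector $\vv w$, Hoeffding's
inequality and (\ref{norm}) give
\[
P\Big(N^{-1}\sum_i(\vv x_i\cdot\vv w)\,b_i\,(r_i-\Av r_i)>z\Big)
\le e^{-Nz^2/r_0^2}.
\]
Take $z^2=2r_0^2\,d\ln(5e/d)$, and sum over the patterns and over a
$\frac12$-net of at most $5^D$ unit vectors. Except with probability
$(5e/d)^{-D}$, the vector $N^{-1}\sum_i\vv x_ib_ir_i$ is within $2z$ of
$[1-\theta(r_0)]\vv b$. Since $z\to0$ with $d$ and $\int k=1$, this
proves (\ref{delay}).

Next we show that $\langle\bar{\vv a}\cdot\vv b\rangle$ cannot be
appreciably positive. Put $\zeta=\langle|\vv a-\bar{\vv a}|\rangle$,
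$v_i=\vv x_i\cdot\bar{\vv a}$ and $\delta=\sqrt d$, and consider
\[
U_1=\frac\delta N\sum_i\ln\cosh\frac{p_i}\delta,\qquad
U_2=\frac\delta N\sum_iv_i\tanh\frac{p_i}\delta .
\]
A potential of the form $U_1$ appears in \cite{MC}. We have $U_1\ge0$,
$\Av U_1(0)\le P_0$ and $|U_2|\le c\delta$. In one round $\Delta p_i$
has conditional mean $-\vv x_i\cdot\vv a/M$ and mean square at most
$cD/M^2\le cd/M$. Also $|d\bar{\vv a}/dt|\le c$, because $k$ is
monotone. Applying Taylor's theorem and summing over the rounds gives,
for $T\ge1$,
\begin{align*}
\Big\langle N^{-1}\sum_iv_i\tanh(p_i/\delta)\Big\rangle
&\le P_0/T+c\,(d/\delta+\zeta),\\
\Big\langle N^{-1}\sum_iv_i^2\sech^2(p_i/\delta)\Big\rangle
&\le c\,(\delta+d/\delta+\zeta).
\end{align*}
Since $|\sgn u-\tanh u|\le\sech u$, the Cauchy--Schwarz inequality yields
\be\label{work}
\langle\bar{\vv a}\cdot\vv b\rangle\le P_0/T+c\,(\sqrt d+\zeta)^{1/2}.
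\ee

Now set $\vv b$ to zero outside $[0,T]$, which leaves $\bar{\vv a}$
unchanged on that interval. By Parseval's theorem
\[
\int_0^T\big(|\bar{\vv a}|^2-\lambda\,\bar{\vv a}\cdot\vv b\big)dt
\le B(\lambda)\int_0^T|\vv b|^2dt\le\Lambda B(\lambda)T .
\]
The time average on the left differs from the average over rounds by
$O((1+\lambda)/M)$. With (\ref{work}) this gives
\be
\langle|\vv a|^2\rangle\le\Lambda B(\lambda)
+c\,(1+\lambda)\big[P_0/T+(\sqrt d+\zeta)^{1/2}+1/M\big].
\ee
By (\ref{delay}) and the bound on $\vv a_0$, $\zeta$ is at most $\eta$
plus two terms. One vanishes as $N\to\infty$, uniformly in $T$, and the
other as $T\to\infty$, uniformly in $N$ and $d$. The upper bound in (C)
follows, in each of the stated orders of limits.

For the lower bounds we draw independent biases $\beta_i$ from a bounded
symmetric density, prescribe a bounded path $\vv y(t)$ for $t\le0$, and
start from
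\be\label{start}
p_i(0)=\beta_i+\vv x_i\cdot\vv y(0),\qquad
s_i(0)=\sgn[\beta_i+\vv x_i\cdot\vv y(-\tau_i(0))].
\ee
Then $p_i(t)=\beta_i+\vv x_i\cdot\vv y(t)$, where by (\ref{online})
\be\label{y}
\vv y(t)=\vv y(0)-M^{-1}\sum_{\ell\le Mt}\vv a(\ell/M)+\vv W(t).
\ee
Here $\vv W$ is a martingale with $\Av\sup_{t\le T}|\vv W|^2\le cTD/M$.
Let $\vv F(\vv y)=\Av[\vv x\sgn(\beta+\vv x\cdot\vv y)]$. This is
bounded and Lipschitz, with constants independent of $D$. As long as
$\vv y$ has stayed in a fixed ball, we have
\be\label{closed}
\Big|\vv a(t)-\int_0^\infty k(u)\,\vv F(\vv y(t-u))\,du\Big|\le\eta
\ee
with probability tending to one, uniformly for $t\le T$.

To verify (\ref{closed}), put $\epsilon=d^{1/4}$ and take an
$\epsilon^2$-net of the ball and a $\frac12$-net of directions $\vv w$.
There are $\exp[O(D\ln(1/d))]$ pairs. For each, the independent
sub-Gaussian terms $(\vv x_i\cdot\vv w)\sgn(\beta_i+\vv x_i\cdot\vv y)$
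average to within $\epsilon$ of $\vv w\cdot\vv F(\vv y)$, and at most
$c\epsilon N$ agents have $|\beta_i+\vv x_i\cdot\vv y|\le\epsilon$,
except with probability $c\exp(-c'N\epsilon^2)$. For small $d$ these
statements therefore hold for all pairs at once. By (\ref{norm}), moving
$\vv y$ by $\epsilon^2$ then alters at most $c\epsilon N$ signs. Hence
$|\vv b-\vv F(\vv y)|\le c\sqrt\epsilon$ throughout the ball. In the
same way $\vv a_0(t)$, an average of independent terms, is within
$2\epsilon$ of its mean $\int_t^\infty k(u)\vv F(\vv y(t-u))du$.
Together with (\ref{delay}) this gives (\ref{closed}).

The rounds at which (\ref{closed}) fails form a vanishing fraction as
$N\to\infty$, and $\vv a$ is bounded. The integral in (\ref{closed}) is
Lipschitz in $t$, so the sum in (\ref{y}) may be replaced by an
integral. Thus $\vv y$ obeys the integrated form of
\be\label{volterra}
\dot{\vv y}(t)=-\int_0^\infty k(u)\,\vv F(\vv y(t-u))\,du+O(\eta),
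\ee
up to $\vv W$ and a term which vanishes in probability, uniformly on
$[0,T]$.

Suppose $S(\nu)=0$ and put $g=\nu/|\hat k(i\nu)|$, so that
$i\nu+g\hat k(i\nu)=0$. Take $\beta$ uniform on $[-1/g,1/g]$, and
consider the path $\vv y(t)=g^{-1}\sqrt{1-\rho}\,(\cos\nu t,0,\dots,0)$.
On it $|\vv x\cdot\vv y|\le1/g$, so $\vv F(\vv y)=g\vv y$ and
(\ref{volterra}) is satisfied with no error term. Use this path in
(\ref{start}). Since $D/M\le d$, Gronwall's inequality shows that the
game follows it on any fixed $[0,T]$, in probability, as $N\to\infty$
and then $d\to0$. By (\ref{closed}) $\vv a$ oscillates with amplitude
$\sqrt{1-\rho}\,|\hat k(i\nu)|$. This gives the lower bound and
completes the proof of (C).

For (D) write $\nu=\nu_*$, keep $g=\nu/|\hat k(i\nu)|$, and consider the
zeros of $z+g_1\hat k(z)$ as $g_1$ increases from $0$ to $g$. Those with
$\re z\ge0$ have $|z|\le g_1$. There are none for small $g_1$, since
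$\hat k(0)=1$. They can enter only across the imaginary axis, at a zero
of $S$, and this first happens at $g_1=g$. So the only zeros of
$\chi(z)=z+g\hat k(z)$ with $\re z\ge-c'$ are $\pm i\nu$. The condition
$S'(\nu)\ne0$ says that the derivative of $-z/\hat k(z)$ at $i\nu$ has
non-zero real part. The zero is therefore simple, and its velocity
\[
z'=dz/dg_1=-\hat k(i\nu)/\chi'(i\nu)
\]
has $\re z'>0$, as it arrives from the left.

Let $\gamma>0$ be small, and take $\beta$ Gaussian with standard
deviation $P$ given by $\sqrt{2/\pi}/P=(1+\gamma)g$. Put
$\vv y=\sqrt\gamma\,\vv Y$, and for $t\le0$ let $\vv Y$ be any constant
unit vector $\vv w$. Then $s_i(0)=\sgn p_i(0)$. Expanding
$\vv F(\vv y)=\Av[\vv x\erf(\vv x\cdot\vv y/(\sqrt2P))]$ gives
\[
\frac{\vv F(\vv y)}{\sqrt\gamma}=g\vv Y+\gamma g\,\vv f(\vv Y)
+O(\gamma^2),\qquad
\vv f(\vv Y)=\vv Y-\frac{\Av[\vv x(\vv x\cdot\vv Y)^3]}{6P^2},
\]
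uniformly in $D$ for bounded $\vv Y$. Take $d$ so small that
$\eta\le\gamma^{5/2}$. As $M/N\to\infty$, $\vv W$ also vanishes in
probability on $[0,T]$. We subtract the vanishing terms from $\vv y$ and
absorb their effect on $\vv F$ in $O(\eta)$. Then (\ref{volterra}) is a
linear equation for $\vv Y$, with characteristic function $\chi$, driven
by
\[
\vv j(t)=-\gamma g\int_0^\infty k(u)\,\vv f(\vv Y(t-u))\,du+O(\gamma^2).
\]
Its Laplace transform is
$\chi\hat{\vv Y}=\vv w(\chi-g)/z+\hat{\vv j}$. Shifting the contour past
$\pm i\nu$ shows that the inverse transform of $1/\chi$ is
$2\re[e^{i\nu t}/\chi'(i\nu)]+O(e^{-c't})$. So, as long as $\vv Y$ has
remained bounded,
\begin{align}
\vv Y(t)&=2\re[\vv Z(t)e^{i\nu t}]+O(\gamma+e^{-c't}),\label{Y}\\
\vv Z(t)&=\frac1{\chi'(i\nu)}\Big[\frac{ig}\nu\vv w
+\int_0^te^{-i\nu u}\,\vv j(u)\,du\Big].\nonumber
\end{align}

We now average over a period, in the manner of Krylov and Bogoliubov.
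Since $\dot{\vv Z}=O(\gamma)$ and $k$ decays exponentially, we may
evaluate $\vv j$ during $[t,t+2\pi/\nu]$ on the periodic path
$u\mapsto2\re[\vv Z(t)e^{i\nu u}]$, with error
$O(\gamma^2+\gamma e^{-c't})$. The coefficient of $e^{i\nu u}$ in
$\vv f$ on that path is
$\vv Z-\Av[\vv x(\vv x\cdot\vv Z)|\vv x\cdot\vv Z|^2]/(2P^2)$. The
change of $|\vv Z|^2$ over the period is therefore
\be\label{amp}
\frac{4\pi\gamma g\re z'}\nu
\Big[|\vv Z|^2-\frac{\Av|\vv x\cdot\vv Z|^4}{2P^2}\Big]
+O(\gamma^2+\gamma e^{-c't}).
\ee
Here $|\vv Z|^4\le\Av|\vv x\cdot\vv Z|^4\le c|\vv Z|^4$. We can thus fix
$0<z_1<|\vv Z(0)|<z_2$, independent of $\gamma$ and $D$, such that the
bracket exceeds $c'$ for $z_1/2\le|\vv Z|\le z_1$ and is below $-c'$ for
$z_2\le|\vv Z|\le2z_2$. The change within one period is $O(\gamma)$, and
so is the sum of all the transient errors in (\ref{amp}). For small
$\gamma$ neither shell can therefore be crossed. By (\ref{Y}) this also
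keeps $|\vv Y|<5z_2$, as the estimates require. Finally (\ref{closed})
gives
\[
\vv a=\sqrt\gamma\,\big\{2\re[-i\nu\vv Ze^{i\nu t}]
+O(\gamma+e^{-c't})\big\}.
\]
The long-time mean of $|\vv a|^2$ is thus at least $\gamma\nu^2z_1^2/4$.
No constant depends on $T$, so (\ref{permanent}) follows.

The criterion is easily applied. For gamma-distributed waiting times of
shape $n$, whose relative standard deviation is $n^{-1/2}$, one has
$S=\cos^n\!\phi\,\sin n\phi$ with $\tan\phi=\nu/n$. Crowding is removed
precisely when $n\le2$. For every $n>2$ the hypotheses of (D) hold with
$\nu_*=n\tan(\pi/n)$, since later zeros have larger $\nu$ and smaller
$|\hat k|$.

This transition is continuous, with
\be
c'(n-2)^2\le V\le c\,(n-2)^2\qquad\mbox{as }n\downarrow2 .
\ee
The lower bound is immediate from (\ref{bounds}), as
$|\hat k(i\nu_*)|\ge1/\nu_*$ and $1/\nu_*$ is of order $n-2$. For the
upper bound note that $\nu_*^{n-2}$ stays bounded. The formula for $S$
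then gives $\re\hat k\ge c'(1+\nu)^{-4}$ for $0\le\nu\le\nu_*/2$, and
$\re\hat k\ge-c\nu_*^{-4}$ beyond. Taking $\lambda$ to be a large
multiple of $\nu_*^2$ yields $B(\lambda)\le c\nu_*^{-2}$.

A large spread is not by itself sufficient. Any $\psi$ symmetric about
its mean has $S(\pi)=0$. If $1-k(t)=o(t^2)$ at small $t$, as when agents
must observe a minimum wait, then $S$ changes sign whatever the
variance. Otherwise $k(|t|)$ would be the characteristic function of a
law with zero second moment. For Weibull clocks,
$k(t)=\exp[-(t/t_0)^n]$, this gives $V>0$ when $n>2$. For $n\le2$ the
function $S(\nu)/(\pi\nu)$ is a symmetric stable density, which is
positive, so $V=0$. There is, however, a universal necessary spread.

(E) {\em If $V=0$, the variance of the waiting time, in units of its
squared mean, exceeds $\pi^2/8-1$. No larger constant is possible.}

For $0<u<\pi$ we have the Fourier series
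\[
u^2-\pi u+2=\frac8\pi\sum_{j=3,5,\dots}
\Big(\frac1j-\frac1{j^3}\Big)\sin ju .
\]
The right-hand side is odd and periodic, has uniformly bounded partial
sums, and nowhere exceeds $2$ in modulus. The left-hand side is at least
$2$ for $u\ge\pi$, so it dominates the series for all $u>0$. Put
$u=4t/\pi$ and average over $\psi$. If $S>0$ we obtain
$(16/\pi^2)\int t^2\psi-2>0$, which is the claim.

For sharpness take the density $(\pi-t)\sin t/\pi$ on $[0,\pi]$, whose
survival function is Bohman's window \cite{Boh}. Its first two moments
are $4/\pi$ and $2$, and its sine transform is
$(4\nu/\pi)\cos^2(\pi\nu/2)/(1-\nu^2)^2\ge0$. Mixing in an arbitrarily
small weight of an exponential density makes the transform strictly
positive. After rescaling to unit mean, the variance is as close to
$\pi^2/8-1$ as we wish.

For Poisson clocks one can go further and bound the volatility itself.
Take $M=\infty$, so that $\dot p_i=-\vv x_i\cdot\vv a$. A ring changes
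$\vv a$ by $\vv x_i(b_i-s_i)/N$, and so
\[
\frac d{dt}\,\Av\Big[\frac1N\sum_i|p_i|+\frac{|\vv a|^2}2\Big]
=\Av\Big[\vv a\cdot\vv h-|\vv a|^2
+\frac2{N^2}\sum_{i:\,b_i\ne s_i}|\vv x_i|^2\Big].
\]
The bracket on the left is non-negative, while
$\Av|\vv h|^2=d\rho/(1-\rho)$ and $\Av|\vv x_i|^2=D$. Hence
$\sigma_\infty^2=\limsup_{T\to\infty}\langle\sigma^2\rangle$ satisfies
$\sigma_\infty^2\le\sqrt\rho\,\sigma_\infty+2(1-\rho)$, that is
\be
\sigma_\infty^2\le\tfrac14\big(\sqrt\rho+\sqrt{8-7\rho}\,\big)^2
\le\tfrac{16}7
\ee
for every $N$, every $d$ and every start.

In summary, the alternation seen in the fully anti-correlated batch game
follows from a Lyapunov function, which drives the agents into stable
states of a Hopfield network. The volatility remembers the start even at
large $d$. Random timing removes crowding for all starts exactly when
the sine transform of the waiting-time density is positive, whatever the
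correlation between strategies. The relative spread must be at least
$1/\sqrt2$ for gamma clocks, and must exceed $(\pi^2/8-1)^{1/2}$ for any
waiting-time density.

Some questions remain open. We have established the dependence on the
start only for sufficiently large $d$, rather than for all $d>1$. Our
lower bounds on crowding use particular biased starts, and do not decide
whether {\em tabula rasa} reaches the crowded state. Nor do they provide
a closed formula for the volatility at finite $d$.

\end{document}
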